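\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{Petal curves, charts, and hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a random knot with $N$ petals is hyperbolic with probability $1-O(N^{-1/5})$. This settles the hyperbolicity problem for the Petaluma model of random knots. The proof uses an arc presentation to cut the knot into tangles and then counts the Euler characteristic of a singular torus.
\end{abstract}
\maketitle

\section{Introduction}

The rose $r=\cos N\theta$, studied by Grandi in the eighteenth century, is for odd $N\geq 3$ a closed plane curve with $N$ petals and a single crossing. Adams et al.\ \cite{ad} discovered that every knot projects onto such a curve. To recover the knot, it is enough to know in which order the $N$ branches are stacked above the crossing. Thus each permutation $\pi$ of $N$ elements gives a knot $K(\pi)$, and all knots arise in this way.

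Choosing $\pi$ uniformly at random, Even-Zohar, Hass, Linial, and Nowik \cite{e1} obtained a model of random knots, called the Petaluma model. Computer experiments suggest that $K(\pi)$ is usually prime and even hyperbolic. The problem of proving this is discussed in \cite{e2}, \cite{ez}; for upper bounds on the volume, see \cite{ak}. The closest earlier result known to us is the theorem of \cite{e2} that each fixed knot type has probability $O(N^{-1/10})$. It shows that $K(\pi)$ is usually knotted, but leaves open whether it is prime.

We prove that
\begin{equation}\label{main}
\Prob\,(K(\pi)\ \text{is hyperbolic})=1-O(N^{-1/5}).
\end{equation}
In particular, a random petal knot is prime and is neither a torus knot nor a satellite. The situation is different for random lattice polygons, Gaussian polygons, and diagrams with double points, which are usually not hyperbolic \cite{sw}, \cite{ju}, \cite{ch}. Hyperbolicity was known for closures and plats of long random braids on a fixed number of strings \cite{ma}, \cite{im}. Those results rest on random walks in one mapping class group, a tool not available here.

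Our terminology follows Turaev's description \cite{tu} of curves with crossings of arbitrary multiplicity. He keeps such a crossing intact, records the circular order of its half-branches, or flags, by a permutation called the chart, and computes topological invariants from this permutation. We too keep the crossing of the petal curve intact instead of splitting it into $N(N-1)/2$ double points. The chart gives each flag an angle and $\pi$ gives it a height. The $2N$ flags thus become points on a Heegaard torus $\Sigma$ of $S^3$. They are paired by the petals on one side of $\Sigma$ and by the branches on the other side. We borrow the notions of flag and chart from \cite{tu} but use none of its theorems.

We draw on $\Sigma$ a coarse grid, each box of which contains many flags. A singular torus in the complement of the knot meets $\Sigma$ along closed curves. After the number of their intersections with the grid has been minimized, any passage of a curve from one grid line to the next forces negative Euler characteristic. Hence all the curves are small. Two distinct parts of a random petal knot do not run side by side for long, and it follows that the torus is homotopic to the boundary of a neighborhood of the knot.

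The position of the knot relative to $\Sigma$ is a form of arc presentation; its relation to petal curves is due to \cite{ad}. Surfaces in open books were studied by Birman and Menasco \cite{bm}, Cromwell \cite{cr}, and Dynnikov \cite{dy}, who simplify a surface by moving the knot. In our argument the knot stays fixed while the surface is simplified. The distribution of the Euler characteristic among pieces of a surface is the usual method of small cancellation theory \cite{ls} and of angled decompositions of 3-manifolds \cite{la}. For another hyperbolicity criterion in terms of bridge surfaces, see \cite{bs}.

All knots below are smooth, $N$ is odd, and all constants implied by the symbol $O$ are absolute.

\section{Petal curves and petal knots}

\subsection{The chart of the petal curve}
A {\it flag} of a curve at a crossing is one of the half-branches issuing from it. The {\it chart} sends each flag to the next flag around the crossing, see \cite{tu}. The petal curve has $2N$ flags. We number them by residues $y\in\ZZ/2N\ZZ$ so that the chart is $y\mapsto y+1$ and so that, for even $y$, the flags $y,y+1$ are the ends of a petal. The flags $y$ and $y+N$ form a branch, which receives the number $y\pmod N$. The curve runs through the branches in the order of their numbers. For $N=3$ this is the trifolium considered in \cite{tu}.

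\subsection{Petal knots}
Let $\pi$ be a permutation of $\{1,\dots,N\}=\ZZ/N\ZZ$. Lift the $i$-th branch to the height $\pi(i)$ and join the lifted branches by arcs above the petals. This gives a knot $K(\pi)\subset \RR^3\subset S^3$.

\begin{theor}\label{tmain}
For a uniformly random $\pi$, the knot $K(\pi)$ is hyperbolic with probability $1-O(N^{-1/5})$.
\end{theor}

Theorem \ref{tmain} is deduced in Section \ref{count} from Theorem \ref{tgen} below.

\subsection{Flags on a torus}\label{torus}
Let $H_2\subset S^3$ be a tubular neighborhood of the circle formed by $\infty$ and the vertical line through the crossing. Let $H_1$ be the complementary solid torus. On their common boundary
$$\Sigma=(\RR/N\ZZ)\times(\RR/2N\ZZ)$$
we use the height $x$ and the angle $y$ as coordinates. The circles $y=\mathrm{const}$ bound disjoint disks filling $H_1$, and the circles $x=\mathrm{const}$ bound disjoint disks filling $H_2$.

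The knot $K(\pi)$ meets $\Sigma$ in the $2N$ points $p_y=(\pi(y),y)$. It meets $H_2$ in $N$ arcs, still called {\it branches}. The branch joining $p_y$ to $p_{y+N}$ lies in the disk $x=\pi(y)$. The knot meets $H_1$ in $N$ arcs, still called {\it petals}. For even $y$, the petal joining $p_y$ to $p_{y+1}$ is an unknotted arc in the ball filled by the disks with angles in $[y-1/4,y+5/4]$.

This description determines $K(\pi)$ up to isotopy. It shows that cyclic shifts of the arguments or of the values of $\pi$ preserve the knot, and that replacing $\pi$ by $-\pi$ gives its mirror image. Distances between heights, or between numbers of branches, will be measured on $\RR/N\ZZ$. The {\it span} of a petal is the distance between the heights of its ends.

An unknotted arc in a ball can be moved, with fixed ends, onto any simple arc of the boundary joining these ends. We can therefore {\it push a petal into $H_2$}: we move it onto the shortest segment of $\Sigma$ joining its ends and then slightly across $\Sigma$. The petal and the two adjacent branches become one arc in $H_2$, called a {\it hook}. If the flags of the petal are $y,y+1$, then the ends of the hook are $p_{y+N},p_{y+N+1}$.

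\subsection{Unit petals}
A petal of span 1 is a {\it unit petal}. It is well known that such a petal can be removed, cf.\ \cite{ad}, \cite{e2}.

\begin{lemma}\label{lunit}
Let $N\geq 5$, $\pi(N-1)=N-1$, and $\pi(N)=N$. Then $K(\pi)$ is isotopic to $K(\pi')$, where $\pi'$ is the restriction of $\pi$ to $\{1,\dots,N-2\}$.
\end{lemma}
\begin{proof}
Push the petal with flags $N-1,N$ into $H_2$. The resulting hook is an unknotted arc in a ball containing no other branch, and its ends are $p_{-1},p_0$. Push the hook into $H_1$ across the shortest segment joining these points. The petals with flags $-2,-1$ and $0,1$ now form one unknotted arc from $p_{-2}$ to $p_1$. Renumbering the remaining flags, we obtain the description of $K(\pi')$ given in Section \ref{torus}.
\end{proof}

\subsection{Generic permutations}
Set
$$w=\lceil N^{1/4}\rceil,\qquad h=2\lceil N^{3/4}(\log N)^2\rceil,\qquad L=400w.$$
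An {\it interval} of heights or of angles is a closed arc with endpoints in $\ZZ+1/2$. A petal {\it lies over} an interval of angles if this interval contains both its flags.

A petal is {\it short} if its span is at most $120w$. Two distinct petals are {\it twins} if they lie over a common interval of length $4h$ and their ends can be matched so that the heights of matched ends are at distance at most $L$. A {\it coincidence} is either a petal of span at most $L$ or a pair of twins. Its {\it heights} are the heights of the ends of its petals.

We call $\pi$ {\it generic} if the following conditions hold.

(G1) Let $Y$ be an interval of angles of length $h$. Let $I,I'$ be disjoint intervals of heights of lengths $w$ and $\lfloor N/10\rfloor$. Then some petal lying over $Y$ has one end at a height in $I$ and the other at a height in $I'$.

(G2) Heights of distinct coincidences are at distance greater than $L$.

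(G3) For each short petal, with flags $y,y+1$, there is a branch whose height lies strictly inside the shorter arc between $\pi(y)$ and $\pi(y+1)$ and whose number is at distance greater than $125h$ from $y\pmod N$.

By (G3), a generic permutation has no unit petals.

\begin{theor}\label{tgen}
If $N$ is sufficiently large and $\pi$ is generic, then $K(\pi)$ is hyperbolic.
\end{theor}

The proof is given in Section \ref{generic}, after two sections of preparation.

\section{Grids and singular surfaces}

\subsection{Grids}
In this section $K\subset S^3$ is any knot transversal to $\Sigma$, and $X=S^3-K$. The points of $K\cap\Sigma$ are called {\it punctures}.

A {\it grid} for $K$ consists of at least 100 circles $y=\mathrm{const}$ and at least 100 circles $x=\mathrm{const}$ such that the disks they bound in $H_1$ and $H_2$, respectively, miss $K$. These circles are the {\it horizontal} and {\it vertical lines}, and the disks are the {\it walls}. The lines cut $\Sigma$ into {\it boxes}. The walls cut $H_1$ and $H_2$ into balls, called {\it slabs}. The boundary of a slab consists of two walls and a ring of boxes. A union of consecutive boxes of this ring is a {\it run}.

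A grid is {\it tight} if it has the following properties.

(T1) Every box contains a puncture.

(T2) For each slab $S$ and each run $V$ of at most 60 boxes of $S$, the inclusion homomorphism $\pi_1(V-K)\to\pi_1(S-K)$ is injective.

(T3) Let $U,U'$ be disjoint runs of 9 boxes of a slab $S$ such that both gaps between them contain at least 40 boxes. Then some component of $K\cap S$ has one end in each gap.

For the rest of this section we fix a tight grid. By (T1), all components of $K\cap H_1$ and $K\cap H_2$ are arcs. The Sphere Theorem then shows that $X$ is aspherical, and so is the complement of $K$ in $H_i$, in a slab, or in a union of two adjacent slabs of $H_i$.

\subsection{Minimal surfaces}
A {\it singular surface} is a map $f:F\to X$ of one of two kinds. Either $F$ is a torus and $f$ is injective on $\pi_1$, or $F$ is a disk and $f(\partial F)$ lies in the interior of a slab. Homotopies of $f$ are fixed on $\partial F$.

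We assume $f$ to be in general position. Thus $f$ is transversal to $\Sigma$ and to the walls, $\Gamma=f^{-1}(\Sigma)$ is a union of disjoint circles, and $f\vert_\Gamma$ is transversal to the lines and avoids their common points. Set $F_i=f^{-1}(H_i)$.

The {\it complexity} of $f$ is the triple $(c_1,c_2,c_3)$, where $c_1$ is the number of points of $\Gamma$ mapped to the lines, $c_2$ is the number of components of $\Gamma$, and $c_3$ is the number of closed components of the preimages of the walls. We call $f$ {\it minimal} if its complexity is lexicographically least in its homotopy class.

\begin{theor}\label{tgrid}
(i) For every slab $S$, the homomorphism $\pi_1(S-K)\to\pi_1(X)$ is injective.

(ii) Let $f:F\to X$ be a minimal singular torus with $\Gamma\neq\emptyset$. Then $\Gamma$ consists of essential circles cutting $F$ into annuli. The image of each circle meets at most one horizontal and at most one vertical line. The image of each annulus of $F_i$ meets at most one wall of $H_i$, and if it meets a wall, then so do the images of both its boundary circles.
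\end{theor}

We prove this theorem in Section \ref{pgrid}.

\subsection{Modifications}\label{modif}
The following two operations preserve the homotopy class of $f$.

(a) Any homotopy of $f\vert_\Gamma$ in $\Sigma-K$ extends, over a collar of $\Gamma$, to a homotopy of $f$ which does not change the set $\Gamma$.

(b) Let $Q$ be a component of the surface obtained by cutting $F_i$ along a possibly empty family of disjoint proper arcs, with $Q\cap\partial F=\emptyset$. Suppose that $f\vert_Q$ is homotopic in $H_i-K$, relative to $Q\cap\Gamma$, to a map $g:Q\to\Sigma-K$. Extend this homotopy over $F_i$, keeping the other interior points of $F_i$ off $\Sigma$, and then push $Q$ slightly across $\Sigma$. This removes $Q\cap\Gamma$ from $\Gamma$ and adds to $\Gamma$ the cutting arcs on $\partial Q$, mapped by $g$. We say that $Q$ is {\it pushed across} $\Sigma$.

\begin{lemma}\label{lcirc}
If $f$ is minimal, then $c_3=0$.
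\end{lemma}
\begin{proof}
A circle of $F$ mapped to a wall is contractible in $X$ and therefore bounds a disk in $F$. Replace $f$ on this disk by a map to the wall and push the disk off the wall. Since $X$ is aspherical, the homotopy class of $f$ is preserved. The number $c_3$ decreases, while $c_1,c_2$ do not increase.
\end{proof}

\subsection{Pieces}
Let $f$ be minimal and $\Gamma\neq\emptyset$. By Lemma \ref{lcirc}, the preimage of the walls of $H_i$ consists of disjoint proper arcs in $F_i$. We call them {\it chords}. They cut $F_1$ and $F_2$ into {\it pieces}, each of which is mapped to a slab.

The boundary of a piece $P$ contains a certain number $j(P)$ of chords and the same number of arcs of $\Gamma$, called the {\it sides} of $P$. It may also contain whole components of $\Gamma\cup\partial F$. A side is a {\it passage} if its ends are mapped to different walls. Let $p(P)\leq j(P)$ be the number of passages among the sides of $P$.

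For a piece $P\subset F_i$, let $q(P)$ be the number of ends of passages of pieces of $F_{3-i}$ lying on $\partial P$. A common end of two passages is counted twice. Each such end lies on exactly one piece of $F_i$, so that $\sum_P q(P)=2\sum_P p(P)$. Set
$$\kappa(P)=\chi(P)-\frac{j(P)}2+\frac{p(P)}7-\frac{q(P)}{14}.$$
Since every chord bounds two pieces,
\begin{equation}\label{euler}
\sum_P\kappa(P)=\chi(F_1)+\chi(F_2)=\chi(F).
\end{equation}

If $P$ is a disk, then it does not meet $\partial F$. For a disk with $j(P)\leq1$ we have $p(P)=0$, and for a disk with $j(P)=2$ we have $p(P)\in\{0,2\}$.

\begin{lemma}\label{ldisk}
Let $P$ be a disk piece with $j(P)\leq1$ or with $j(P)=p(P)=2$. Then $q(P)\geq15$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $P$ is mapped to a slab $S\subset H_1$. Suppose that $q(P)\leq14$. Then each component of $\partial P\cap\Gamma$ contains at most 7 passages between vertical lines. Its image therefore lies in a run of 9 boxes. We denote a side and its image by the same letter, and write $\vert\alpha\vert$ for the number of intersections of a path $\alpha$ with the vertical lines.

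\smallskip
(i) Let $j(P)=0$. By (T2), the loop $f(\partial P)$ is contractible in $\Sigma-K$. We can push $P$ across $\Sigma$. This decreases $c_2$ and does not increase $c_1$, a contradiction.

\smallskip
(ii) Let $j(P)=1$. The side $\alpha$ of $P$ lies in a run $U$ of 9 boxes, and its ends are joined by a horizontal segment $\lambda\subset\partial U$. The chord of $P$ is homotopic to $\lambda$ in its wall. Hence $\alpha$ is homotopic to $\lambda$ in $S-K$ and, by (T2), in $U-K$. Using operation (a), move $\alpha$ onto $\lambda$ and slightly across the horizontal line. Since $\vert\lambda\vert\leq\vert\alpha\vert$, the number $c_1$ decreases by at least 2, a contradiction.

\smallskip
(iii) Let $j(P)=p(P)=2$. The sides $\alpha,\alpha'$ of $P$ lie in runs $U,U'$ of 9 boxes.

Suppose first that $U,U'$ are separated by two gaps of at least 40 boxes. Together with the two walls of $S$, they form an annulus on $\partial S$ separating the gaps. The loop $f(\partial P)$ goes once around this annulus. Hence it is homologous to a meridian in the complement in $S$ of the arc given by (T3). This is impossible, since the loop is contractible in $S-K$.

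Thus $U\cup U'$ lies in a run $V$ of at most $9+39+9<60$ boxes. Join the ends of $\alpha,\alpha'$ by segments $\lambda,\lambda'$ on the two horizontal edges of $V$. The loop formed by $\alpha,\lambda,\alpha',\lambda'$ is contractible in $S-K$ and, by (T2), in $V-K$. We claim that
\begin{equation}\label{band}
\vert\lambda\vert+\vert\lambda'\vert\leq\vert\alpha\vert+\vert\alpha'\vert+2.
\end{equation}

Lift the loop to the universal covering of $V-K$. Each lift of a vertical segment between two boxes of $V$ separates the covering, so the loop meets it an even number of times. Each of the lifted paths $\lambda,\lambda'$ meets it at most once. If exactly one of them meets it, then so does the lift of $\alpha$ or of $\alpha'$.

At most one lifted segment meets both $\lambda$ and $\lambda'$. Indeed, two such segments, together with the parts of $\lambda,\lambda'$ between them, would form a closed lift of the boundary of a run. This boundary is not contractible in $V-K$ by (T1). This proves (\ref{band}).

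Enlarge $P$ slightly beyond both chords and push the resulting disk across $\Sigma$, mapping the cutting arcs to parallel copies of $\lambda,\lambda'$ just outside $V$. We lose 4 intersections with horizontal lines and $\vert\alpha\vert+\vert\alpha'\vert$ intersections with vertical lines. We gain $\vert\lambda\vert+\vert\lambda'\vert$ intersections. By (\ref{band}), the number $c_1$ decreases, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{tgrid}}\label{pgrid}
Let $f$ be minimal with $\Gamma\neq\emptyset$. Every piece satisfies
$$\kappa(P)\leq\chi(P)-5j(P)/14.$$
Hence $\kappa(P)<0$ if $j(P)\geq3$, and also if $j(P)\geq1$ and $P$ is not a disk. For the disks considered in Lemma \ref{ldisk}, we have $\kappa(P)\leq1-15/14<0$. Two kinds of pieces remain: non-disks with $j(P)=0$, and disks with $j(P)=2$ and $p(P)=0$. For both, $p(P)=0$ and
$$\kappa(P)\leq\chi(P)-j(P)/2\leq0.$$

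By (\ref{euler}), we obtain $\chi(F)\leq0$. So a minimal singular disk has $\Gamma=\emptyset$ and, by Lemma \ref{lcirc}, is mapped to one slab. This proves (i).

If $F$ is a torus, then $\kappa(P)=0$ for all $P$. Every piece is then an annulus without chords or a disk with two chords mapped to the same wall. In particular there are no passages, so that no component of $\Gamma$ meets two horizontal or two vertical lines.

A component of $F_i$ is either an annular piece or a cyclic chain of disk pieces. In the second case it is an annulus whose chords join its two boundary circles and are all mapped to one wall. Since no component of $F_1$ or $F_2$ is a disk, all components of $\Gamma$ are essential. This proves (ii). \qed

\section{Layered tangles}

\subsection{Annuli}
A subgroup $G'$ of a group $G$ is {\it malnormal} if $gG'g^{-1}\cap G'=1$ for all $g\notin G'$. Free factors and maximal cyclic subgroups of a free group are malnormal. A map of an annulus is {\it non-trivial} if the image of its core is not contractible.

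\begin{lemma}\label{lann}
Let $M$ be an aspherical manifold and $A\subset M$ a connected subsurface such that $\pi_1(A)$ maps injectively onto a malnormal subgroup of $\pi_1(M)$. Then every non-trivial map of an annulus to $M$ with boundary in $A$ is homotopic, relative to the boundary, to a map into $A$.
\end{lemma}
\begin{proof}
An arc joining the two boundary circles gives an element of $\pi_1(M)$ conjugating a non-trivial element of $\pi_1(A)$ into $\pi_1(A)$. By malnormality, this arc can be deformed into $A$. Cutting along it leaves a disk with boundary in $A$. This boundary is contractible in $A$, and since $\pi_2(M)=0$, the disk can be deformed into $A$.
\end{proof}

\subsection{Panels}\label{panels}
A {\it layered tangle} in $S=D^2\times[0,1]$ is a finite union $\tau$ of arcs $\tau_s$ of the following kind. There are disjoint segments $J_s\subset(0,1)$ such that $\tau_s$ is an unknotted proper arc in $D^2\times J_s$, and the ends of $\tau_s$ lie on $\partial D^2\times J_s$ and have distinct projections to $\partial D^2$.

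Join the ends of $\tau_s$ by an arc $\beta_s\subset\partial D^2\times J_s$ which projects injectively to $\partial D^2$. It may go around $\partial D^2$ in either direction. The arcs $\tau_s$ and $\beta_s$ bound a disk in $D^2\times J_s$. The group $\pi_1(S-\tau)$ is free on meridians $m_s$ dual to these disks. A loop on $\partial S-\tau$ represents the word in the letters $m_s^{\pm1}$ which lists its intersections with the arcs $\beta_s$.

A {\it panel} is a rectangle $U=(\text{an arc of }\partial D^2)\times[0,1]$ which contains at most one end of each $\tau_s$ and has no such end on its boundary. We can choose $\beta_s$ disjoint from $U$ whenever $\tau_s$ has no end in $U$. The corresponding basis $\{m_s\}$ is {\it adapted} to $U$. A loop in a punctured surface is {\it elementary} if it is freely homotopic to a power of a small circle around a puncture.

\begin{lemma}\label{lpanel}
Let $U$ be a panel of a layered tangle $\tau\subset S$.

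(i) In a basis adapted to $U$, the group $\pi_1(U-\tau)$ maps isomorphically onto the free factor generated by those $m_s$ for which $\tau_s$ has an end in $U$. If a loop in $U-\tau$ is freely homotopic in $S-\tau$ to a power of a meridian, then it is elementary.

(ii) Let $U'$ be a panel disjoint from $U$. Suppose that a non-elementary loop in $U-\tau$ is freely homotopic in $S-\tau$ to a loop in $U'-\tau$. Then at least two components of $\tau$ join $U$ to $U'$.
\end{lemma}
\begin{proof}
Use a basis adapted to $U$. The arcs $\beta_s$ meet $U$ along disjoint slits leading from the punctures to $\partial U$. So $U-\tau$ retracts onto a wedge of circles dual to these slits. This gives (i).

An arc $\beta_s$ meets $U'$ along one slit if $\tau_s$ has an end in $U'$. Otherwise it either misses $U'$ or crosses it once from side to side. The dual graph, a deformation retract of $U'-\tau$, is therefore a path with loops attached. Its loops correspond to the arcs $\tau_s$ with an end in $U'$. Distinct edges carry distinct letters, so a cyclically reduced closed path in this graph reads a cyclically reduced word.

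Represent the given loop in $U'-\tau$ by such a path. By (i), it uses only edges corresponding to arcs with an end in $U$. If at most one arc joins $U$ to $U'$, then these edges include at most one loop, and the path reads a power of a single letter. By (i), the loop in $U-\tau$ is then elementary.
\end{proof}

\section{Knots of generic permutations}\label{generic}

In this section $N$ is large and $\pi$ is generic.

\subsection{Construction of a grid}
Divide the circle of angles, at points of $2\ZZ-1/2$, into intervals of lengths between $h$ and $2h$. Call them {\it windows}.

For each short petal choose an interval of heights of length $130w$ containing the shorter arc between the heights of its ends. Call it a {\it wide block}. By (G2), distinct wide blocks are more than $140w$ apart. Divide the rest of the circle of heights into {\it ordinary blocks} of lengths between $w$ and $2w$. Any 60 consecutive blocks include at most one wide block and have total length less than $L$.

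Push all short petals into $H_2$ and denote the resulting knot by $K$. The endpoints of the windows and of the blocks define a grid for $K$. A slab of $H_1$ meets $K$ in a layered tangle. So does a slab of $H_2$ over an ordinary block. A slab over a wide block contains one hook and several branches. We claim:

\smallskip
$(\ast)$ {\it No remaining petal has both ends in a union of 60 consecutive blocks.}
\smallskip

If all these blocks are ordinary, such a petal would be short. If one of them is wide, such a petal would be a coincidence within distance $L$ of a short petal, contrary to (G2).

\begin{lemma}\label{lhook}
Let $S\subset H_2$ be the slab over a wide block. Then $\pi_1(S-K)$ is free, and (T2) holds for $S$.
\end{lemma}
\begin{proof}
Let $\tau\subset S$ be the layered tangle formed by the branches before the short petal is pushed. Let $y,y+1$ be the flags of this petal, let $a,b$ be the adjacent branches, and let $\sigma\subset\Sigma$ be the segment across which the petal is pushed. Take the arcs $\beta_s$ of Section \ref{panels} to be halves of circles $x=\mathrm{const}$.

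By van Kampen's theorem, $\pi_1(S-K)$ is the quotient of $\pi_1(S-\tau)$ by the boundary of a thin neighborhood of $\sigma$ in $\Sigma$. This gives one relation
$$m_b=u^{-1}m_a^{\pm1}u,$$
where the word $u$ lists the arcs $\beta_s$ crossed by the interior of $\sigma$. No letter occurs twice in $u$, and $m_a,m_b$ do not occur. Hence $\pi_1(S-K)$ is free on the letters $m_s$ with $s\neq b$.

Let $V$ be a run of at most 60 boxes of $S$, and let $r$ be the number of its punctures. The angular length of $V$ is at most $120h<N$. Suppose that $V$ does not contain both ends of the hook. Then its punctures belong to distinct components of $K\cap S$, so the image of $H_1(V-K;\ZZ)$ in $H_1(S-K;\ZZ)$ has rank $r$. The image of $\pi_1(V-K)$ is therefore a free group of rank $r$. A surjection between free groups of the same finite rank is injective, which gives (T2).

Suppose now that $V$ contains both ends $p_{y+N},p_{y+N+1}$ of the hook. Then $V$ misses $\sigma$ and is a panel of $\tau$. Choose the basis adapted to $V$. The branch $c$ given by (G3) has no end in $V$. The half-circle $\beta_c$ misses $V$ and hence crosses $\sigma$. Thus $m_c$ occurs exactly once in $u$, and we may replace $m_c$ by $u$ in the basis of $\pi_1(S-K)$.

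The basis of $\pi_1(V-K)$ given by Lemma \ref{lpanel} is now mapped to $u^{-1}m_a^{\pm1}u$ and to $r-1$ distinct basis letters other than $u$. These $r$ elements freely generate a subgroup.
\end{proof}

\begin{lemma}\label{ltight}
The grid is tight.
\end{lemma}
\begin{proof}
Given a box, apply (G1) with $Y$ in its window, $I$ in its block, and $I'$ opposite to $I$. The resulting petal is not short and has an end in the box. This proves (T1).

A run of at most 60 boxes in a slab of $H_1$ is a panel by $(\ast)$. Such a run in a slab over an ordinary block is a panel because $120h<N$. So (T2) follows from Lemmas \ref{lpanel} and \ref{lhook}.

Consider (T3) for a slab of $H_1$. The longer gap has length at least $N/2-L$. Apply (G1) with $Y$ in the window of the slab, $I'$ in the middle of the longer gap, and $I$ in the other gap. The resulting petal is not short and joins the gaps.

Consider (T3) for a slab of $H_2$. We identify runs with intervals of angles. Let $G$ be the shorter gap and $G'$ the other one. The length of $G$ is at least $40h$ and less than $N$. Hence $G+N$ lies in the interval $U\cup G'\cup U'$. The runs $U,U'$ have length at most $18h$ each. So there is an interval $Y\subset G$ of length $h$ with $Y+N\subset G'$.

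In the block of the slab choose an interval $I$ of length $w$ containing no height of an end of a short petal. By (G1), some branch has its height in $I$ and a flag in $Y$. This branch is a component of $K\cap H_2$ joining the gaps.
\end{proof}

\subsection{Proof of Theorem \ref{tgen}}
We use Thurston's theorem \cite{th} in the following form: a non-trivial knot is hyperbolic if every $\pi_1$-injective map of a torus to its complement is homotopic into the boundary of a tubular neighborhood of the knot.

By Lemma \ref{ltight}, Theorem \ref{tgrid} applies. For a slab $S\subset H_1$, the group $\pi_1(S-K)$ is free of rank at least 2 and embeds in $\pi_1(X)$. Hence $K$ is non-trivial.

Let $f:F\to X$ be a minimal singular torus. The group $\pi_1(H_i-K)$ is the free product of $\ZZ$ and the groups of the slabs of $H_i$, and so it is free. Therefore $\Gamma\neq\emptyset$.

For a component $\gamma$ of $\Gamma$, let $U(\gamma)\subset\Sigma$ be the product of the union of the blocks met by $f(\gamma)$ and the union of the windows met by $f(\gamma)$. By Theorem \ref{tgrid}, this rectangle involves at most two blocks and at most two windows. The two boundary circles of an annulus of $F_1$ have the same windows, and this annulus is mapped to the slabs over these windows. The same holds for annuli of $F_2$ and blocks.

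No annulus can be pushed across $\Sigma$, since this would decrease $c_2$ without increasing $c_1$. All annuli are non-trivial. By Lemmas \ref{lann} and \ref{lpanel} (i), if an annulus is mapped to the complement of a layered tangle in one or two slabs, then its boundary cannot lie in a single panel.

We claim that all the loops $f(\gamma)$ are elementary in $U(\gamma)-K$. Suppose that some $f(\gamma)$ is not. Let $\gamma_i$ be the other boundary circle of the annulus of $F_i$ adjacent to $\gamma$.

By $(\ast)$, the rectangles $U(\gamma),U(\gamma_1)$ are panels of the layered tangle in $H_1$ over their windows. They are disjoint, for otherwise their union would be a panel. By Lemma \ref{lpanel} (ii), two petals join $U(\gamma)$ to $U(\gamma_1)$. These petals are twins. We have thus shown that the rectangle of any non-elementary circle contains an end of each of two twins.

By (G2), the blocks of $U(\gamma)$ are ordinary. So the tangle in $H_2$ over these blocks is layered, and $U(\gamma),U(\gamma_2)$ are panels of it. By Lemma \ref{lpanel} (i), the loop $f(\gamma_2)$ is not elementary. Therefore $U(\gamma_2)$ also contains an end of each of two twins. Since $U(\gamma)$ and $U(\gamma_2)$ have the same blocks, these are the same twins by (G2), and the same ends by $(\ast)$. The two rectangles thus overlap, and their union is a panel. This contradiction proves the claim.

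Let $\nu$ be a thin tubular neighborhood of $K$. By the claim and operation (a), we can deform $f$ so that $f(\Gamma)\subset\Sigma\cap\partial\nu$. Each component of $\Gamma$ represents a non-zero power of a meridian.

The meridians of the components of $K\cap H_i$ form part of a basis of the first homology group of $H_i-K$. Hence both boundary circles of an annulus of $F_i$ are mapped to the same component $A$ of $H_i\cap\partial\nu$. For the same reason, $\pi_1(A)$ is a maximal cyclic subgroup of the free group $\pi_1(H_i-K)$. By Lemma \ref{lann}, the annulus can be deformed into $A$ relative to its boundary. Doing this for all annuli, we deform $f$ into $\partial\nu$. \qed

\section{Counting permutations}\label{count}

\subsection{Permutations without unit petals}
From now on $\pi$ is uniformly random and $N$ is large.

\begin{lemma}\label{lprob}
The probability that $\pi$ has no unit petals and is not generic is $O(N^{-1/4}(\log N)^4)$.
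\end{lemma}
\begin{proof}
(G1) Fix $Y,I,I'$. The petals lying over $Y$ have their ends on distinct branches, at least $h-2$ in all. We reveal $\pi$ in $\lfloor w/2\rfloor$ trials. In each trial we take an unused height in $I$ and reveal its branch. If this branch is adjacent to a petal over $Y$ whose other branch is not yet revealed, we reveal the height of the other branch. The trial succeeds if this height lies in $I'$.

A trial uses at most two heights, so all trials can be performed. Whatever the previous outcomes, a trial succeeds with probability at least
$$\frac{h-2-2w}{N}\cdot\frac{\lfloor N/10\rfloor-w}{N}\geq\frac{h}{20N}.$$
All trials fail with probability at most $\exp(-(\log N)^2/30)$. There are at most $2N^3$ triples $Y,I,I'$, so (G1) fails with probability $O(1/N)$.

\smallskip
(G2) Set $\varepsilon=L/N$. A violation of (G2) is described by a graph on at most 8 branches, whose edges join branches with heights at distance at most $L$. The {\it rank} of this graph is the number of its vertices minus the number of its components. Revealing the heights along a spanning forest, we see that a given graph of rank $r$ occurs with probability $O(\varepsilon^r)$.

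A single petal can be chosen in $N$ ways and contributes one edge. A pair of twins can be chosen in $O(Nh)$ ways and contributes two edges on four distinct branches. Two coincidences without common branches are joined by one more edge. There are three cases.

Two single petals contribute $O(N^2\varepsilon^3)$ if they have no common branch and $O(N\varepsilon^2)$ otherwise.

Consider a pair of twins and a single petal. If this petal has two new branches, the contribution is $O(N^2h\varepsilon^4)$. If it has one new branch, or joins the two edges of the twins, the contribution is $O(Nh\varepsilon^3)$. Otherwise its edge is one of the edges of the twins. There are only $O(N)$ such configurations, and they contribute $O(N\varepsilon^2)$.

Consider two pairs of twins. If they have no common branch, the contribution is $O(N^2h^2\varepsilon^5)$. If exactly one petal of the second pair shares a branch with the first pair, it is $O(Nh^2\varepsilon^4)$. If both do, the first pair leaves $O(1)$ choices for the second. The second pair then has a new branch, since four branches determine at most one pair of twins. This contributes $O(Nh\varepsilon^3)$.

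The largest of these terms is $N^2h^2\varepsilon^5=O(N^{-1/4}(\log N)^4)$.

\smallskip
(G3) A given petal has span $d$ with probability $2/(N-1)$. Given its heights, the probability that all $d-1$ intermediate branches have numbers within $125h$ of $y$ is at most $\rho^{d-1}$, where $\rho=(250h+1)/(N-2)$. Summing over the petals and over $d\geq2$, we obtain $O(h/N)=O(N^{-1/4}(\log N)^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{tmain}}
Let $Z(\pi)$ be the number of unit petals. Its mean is $2N/(N-1)\leq3$. Let $E_j$ be the event that $K(\pi)$ is not hyperbolic and $Z(\pi)=j$, and let $e_N(j)$ be its probability. By Theorem \ref{tgen} and Lemma \ref{lprob}, we have $e_N(0)=O(N^{-1/5})$.

Count the permutations in $E_j$ with a marked unit petal. By the symmetries noted in Section \ref{torus},
$$j\,e_N(j)=\frac{2N}{N-1}\,\Prob\,(E_j\mid\pi(N-1)=N-1,\ \pi(N)=N).$$
Under this condition, the restriction $\pi'$ of $\pi$ to $\{1,\dots,N-2\}$ is uniform, and $K(\pi')$ is isotopic to $K(\pi)$ by Lemma \ref{lunit}.

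We have $Z(\pi')=Z(\pi)-1$ unless $\pi'$ fixes $1$ or $N-2$, or has a unit petal joining the branches $1$ and $N-2$, or has a petal with heights $1$ and $N-2$. These exceptions have probability at most $C/N$ for a constant $C$. Thus for $j\geq1$,
$$e_N(j)\leq\frac3j\left(e_{N-2}(j-1)+\frac CN\right).$$
Iterating this inequality, we obtain for $j\leq N^{1/4}$
$$e_N(j)\leq\frac{3^j}{j!}\,e_{N-2j}(0)+\frac{2C}{N}\sum_{k\geq1}\frac{3^k}{k!}.$$
The sum of $e_N(j)$ over these $j$ is therefore $O(N^{-1/5})$. By Markov's inequality, $Z(\pi)>N^{1/4}$ with probability at most $3N^{-1/4}$. This proves the theorem and Formula (\ref{main}). \qed

\subsection{Remarks}
1. We have not optimized the exponent $1/5$, but the error in (\ref{main}) cannot be smaller than every power of $N$. Suppose that the first five values of $\pi$ are $1,3,5,2,4$. Pushing the four petals between these branches into $H_2$ exhibits the trefoil $K(1,3,5,2,4)$ as a connected summand of $K(\pi)$. This event has probability at least $N^{-5}$.

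2. Theorem \ref{tgrid} holds for any knot with a tight grid. Our construction of a tight grid uses that the two flags of each branch are opposite in the chart. It does not apply to uniformly random rectangular diagrams, which have short arcs on both sides of $\Sigma$. We make no claim about that model, nor about the volume of $K(\pi)$.

\end{document}
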